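# Measurable Colorings of Normed Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi_m(X)$ be the least number of measurable sets into which a normed plane $X$ can be partitioned so that no set contains two points at distance one. We show that $\chi_m(X)\ge 5$ for every strictly convex plane, and for every plane sufficiently close to one. In particular, $\chi_m(\ell_p^2)=4$ only for $p=1,\infty$, and in a typical normed plane the chromatic number is smaller than the measurable chromatic number.

## 1. Introduction and definitions

We begin with a familiar coloring.

**Example 1.** Give the point $(x,y)$ the color
$$(\lfloor x\rfloor \bmod 2,\ \lfloor y\rfloor \bmod 2).\tag{1.1}$$
Two points at distance one in the maximum norm receive different colors. Thus four colors suffice for $\ell_\infty^2$, and for the isometric plane $\ell_1^2$. On the other hand, Falconer [7] proved that four measurable color classes never suffice for $\ell_2^2$. What happens for the other values of $p$? We shall see that they all behave like $p=2$.

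Let $X=(\mathbf R^2,\|\cdot\|)$ be a normed plane with closed unit disc $B$ and unit circle $S$. A *coloring* of $X$ is a partition into sets $A_1,\dots,A_k$, none of which contains two points at distance one. The least possible $k$ is $\chi(X)$. If the $A_i$ must be Lebesgue measurable, the least possible $k$ is $\chi_m(X)$.

Let $\lambda=\lambda(X)$ be the greatest length, in the norm of $X$, of a segment contained in $S$. Thus $X$ is *strictly convex* when $\lambda=0$. We topologize the set of norms by the Hausdorff distance between their unit discs.

**Theorem 1.** *Every strictly convex normed plane has a neighborhood in which all normed planes $X$ satisfy $\chi_m(X)\ge5$.*

The determination of $\chi(\ell_2^2)$ is the Hadwiger–Nelson problem. K. Falconer's bound dates from 1981, and A. de Grey [5] removed the measurability hypothesis in 2018. A 2026 preprint of OpenAI [9] announces that the Euclidean plane needs six colors. Falconer's proof ends with the ergodicity of an irrational rotation. A non-Euclidean plane has only finitely many linear isometries, so that step has no direct analogue.

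K. Chilakamarri [4] took up general norms in 1991. He proved that $4\le\chi(X)\le7$, and that $\chi(X)=4$ when $B$ is a parallelogram or a hexagon. His colorings are tilings, hence measurable. Brass, Moser and Pach [3, §5.9] asked for normed planes needing more than four colors. G. Exoo, D. Fisher and D. Ismailescu [6] showed that five are needed when $B$ is a regular octagon, decagon or dodecagon.

In the opposite direction, N. Alon, M. Bucić and L. Sauermann [1, Theorem 1.4] proved that $\chi(X)=4$ for all planar norms outside a meagre set; see also [2]. Consequently, Theorem 1 cannot be proved by exhibiting finite graphs. It has the following consequences.

**Corollary 1.** *$\chi_m(\ell_p^2)=4$ if $p\in\{1,\infty\}$, and $\chi_m(\ell_p^2)\ge5$ if $1<p<\infty$.*

**Corollary 2.** *The inequality $\chi_m(X)\ge5$ holds on an open dense set of normed planes. Outside a meagre set of normed planes,*
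$$\chi(X)=4<\chi_m(X).$$

Gaps of this kind were found by Shelah and Soifer [11] for specially built distance graphs, and by Payne [10] for subgraphs of the Euclidean unit distance graph. In Corollary 2 the graph is the full unit distance graph of a plane.

Several ingredients of the proof are borrowed. The passage to density points, and the study of the circle about a point where two colors meet, are Falconer's. The idea of coloring a thin annulus about such a point goes back to Woodall [13]. The distortion estimate in Lemma 3 is Denjoy's (see [8, Chapter I]). The device of adding two differently colored arcs to obtain a region with few colors is recalled from [9], although no result of [9] is used. The new step is to compare the circles about two nearby points where the same two colors meet. This produces homeomorphisms of $S$ close to the identity, and convexity bounds their distortion with no assumption of smoothness or curvature.

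Here are some conventions and elementary facts. We write $|\cdot|$ for the Euclidean norm. Densities in the plane are computed with Euclidean discs. The circle $S$ is oriented counterclockwise and carries Euclidean arc length $\mu$, for which arc distance and chord distance are comparable.

A *support direction* at $u\in S$ is a Euclidean unit vector parallel to a line supporting $B$ at $u$. The set of pairs consisting of a point of $S$ and a support direction there is compact. The forward unit tangent $T(u)$ exists at every $u\in S$ and is a support direction. Since $T$ turns monotonically, its total variation is at most $2\pi$.

The line through two distinct points of $S$ meets the interior of $B$ only between them. Hence, if chords of $S$ shrink to $u$ and their directions converge to $\tau$, then $\tau$ is a support direction at $u$.

The points of $S$ with a given support direction $\tau$ form a set $F(\tau)=\sigma\cup(-\sigma)$, where $\sigma$ is a point or a segment. We call $\sigma$ a *face*. It is a segment for at most countably many $\tau$.

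The paper is arranged as follows. Section two studies the maps which send a point to its two neighbors on $S$. In section three we show that any measurable four-coloring contains a unit circle with six arcs of alternating colors. In section four these arcs yield an equilateral triangle with only two colors available, and Theorem 1 follows. Section five lists what remains open.

## 2. How does a neighbor move?

**Lemma 1.** *If $\lambda<\|w\|<2$, then $S\cap(S+w)$ consists of exactly two points, $\rho_+(w)$ and $\rho_-(w)$, where $\pm\det(w,\rho_\pm(w))>0$. These points depend continuously on $w$ and on the norm, as long as the hypothesis holds.*

*Proof.* Let $k(h)$ be the length, in the norm of $X$, of the intersection of $B$ with the line $\det(w,x)=h$. Then $k$ is even, concave and continuous on an interval $[-H,H]$, with $k(0)=2$ and $k(H)\le\lambda$. Thus $k(h)=\|w\|$ for exactly one $h\in(0,H)$.

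A point $v$ lies in $S\cap(S+w)$ when $v$ and $v-w$ both lie in $S$. This is impossible on the lines with $|h|=H$, since $\|w\|>\lambda$. A line with $|h|<H$ meets $S$ in exactly two points, so it contains one such $v$ if $k(h)=\|w\|$, and none otherwise.

For continuity, let the vectors and the norms converge. Any limit point of the corresponding points $\rho_+$ lies in $S\cap(S+w)$ and has nonnegative determinant with $w$, so it is $\rho_+(w)$. The same reasoning applies to $\rho_-$. $\square$

For the rest of this section, assume that $\lambda<1$, and let $\rho$ be the restriction of $\rho_+$ to $S$. The point $\rho u-u$ lies in $S$, is at distance one from $\rho u$, and satisfies $\det(\rho u,\rho u-u)>0$. Therefore
$$\rho^2u=\rho u-u,\qquad \rho^3u=-u,\qquad \rho^{-1}u=u-\rho u=\rho_-(u).\tag{2.1}$$
The six points $\rho^ju$ are the vertices, in counterclockwise order, of an affinely regular hexagon inscribed in $S$.

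Two points $u,v\in S$ at distance one have no common support direction. Otherwise, some linear functional $f$ of norm one would satisfy $f(u)=1$ and $f(v)=\pm1$. The minus sign gives $\|u-v\|\ge2$, and the plus sign puts a segment of length one in $S$. By compactness, there are $\kappa>0$ and $0<\varepsilon<1-\lambda$ such that
$$|\det(\tau,\tau')|\ge\kappa\tag{2.2}$$
whenever $\tau,\tau'$ are support directions at points $u,v\in S$ with $1-\varepsilon\le\|u-v\|\le1+\varepsilon$.

Let $\mathcal D(V)$ be the set of orientation-preserving bi-Lipschitz homeomorphisms $g$ of $S$ for which $\log g'$ agrees almost everywhere with a function of total variation at most $V$. Derivatives are taken with respect to arc length. Bi-Lipschitz maps preserve null sets, so the chain rule holds almost everywhere. It shows that $\mathcal D(V)$ is closed under inversion, and that
$$\mathcal D(V_1)\circ\mathcal D(V_2)\subseteq\mathcal D(V_1+V_2).$$

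**Lemma 2.** *If $\|e\|\le\varepsilon$, then both maps $u\mapsto\rho_\pm(u+e)$ belong to $\mathcal D(8\pi/\kappa)$. As $e\to0$, they converge uniformly to $\rho^{\pm1}$.*

*Proof.* The maps are defined and continuous by Lemma 1, which also gives the convergence. Fix a sign, and put
$$q(u)=\rho_\pm(u+e),\qquad r(u)=q(u)-u-e.\tag{2.3}$$
Both $q$ and $r$ map $S$ to $S$. Each of the numbers
$$\|q-u\|=\|r+e\|,\qquad \|q-r\|=\|u+e\|,\qquad \|u-(-r)\|=\|q-e\|$$
is within $\varepsilon$ of $1$. Since $r$ and $-r$ have the same support directions, (2.2) applies to any two of the points $u,q(u),r(u)$.

Fix $u_0$, and let $u_1,u_2$ be close to it. By (2.3),
$$q(u_2)-q(u_1)=(u_2-u_1)+\bigl(r(u_2)-r(u_1)\bigr).$$
These three chords are scalar multiples of unit vectors close to support directions at $q(u_0),u_0,r(u_0)$ respectively. The pairwise determinants of the unit vectors are therefore at least $\kappa/2$ in absolute value. Taking the determinant of the last equation with each unit vector, we see that each chord is at most $2/\kappa$ times as long as either of the others.

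Thus $q$ and $r$ are locally bi-Lipschitz, and so are covering maps of $S$. Neither $q(u)$ nor $r(u)$ is ever $-u$, so both maps have degree one. It follows that they are orientation-preserving bi-Lipschitz homeomorphisms.

Differentiating (2.3) gives $q'T(q)=T(u)+r'T(r)$ almost everywhere. Hence
$$\log q'(u)=\log\bigl|\det(T(u),T(r(u)))\bigr|-\log\bigl|\det(T(q(u)),T(r(u)))\bigr|.\tag{2.4}$$
Because $q$ and $r$ are homeomorphisms, each of $T$, $T\circ q$ and $T\circ r$ has variation at most $2\pi$. Each determinant in (2.4) therefore has variation at most $4\pi$, and its absolute value is at least $\kappa$. So the right side of (2.4) has variation at most $8\pi/\kappa$. $\square$

The next lemma takes the place of the irrational rotation.

**Lemma 3.** *Let $I\subsetneq S$ be an open arc and let $E\subseteq S$ be measurable. Suppose that the maps $g_n\in\mathcal D(V)$ converge uniformly to the identity, have no fixed points in $I$, and satisfy $1_E\circ g_n=1_E$ almost everywhere on $I$. Then either $E\cap I$ or $I\setminus E$ is null.*

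*Proof.* If not, $I$ contains a density point $x$ of $E$ and a density point $x'$ of its complement. For large $n$, the map $g_n$ moves all points of the subarc $[x,x']\subset I$ in the same direction. After passing to a subsequence, and exchanging $E$ with its complement if necessary, we may assume that this direction is from $x$ toward $x'$.

Fix a large $n$, write $g=g_n$, and let $K_i=[g^ix,g^{i+1}x]$. Since $g$ has no fixed point in $[x,x']$, there is a least $k$ with $x'\in K_k$. The arcs $K_0,\dots,K_{k-1}$ lie in $I$ and have disjoint interiors.

Let $\phi$ be a version of $\log g'$ with variation at most $V$. For almost all $y,z\in K_0$,
$$\bigl|\log(g^k)'(y)-\log(g^k)'(z)\bigr|\le\sum_{i=0}^{k-1}|\phi(g^iy)-\phi(g^iz)|\le V.$$
Also, $g^k$ carries $K_0\setminus E$ onto $K_k\setminus E$, up to a null set. Therefore
$$\frac{\mu(K_k\setminus E)}{\mu(K_k)}\le e^V\,\frac{\mu(K_0\setminus E)}{\mu(K_0)}.\tag{2.5}$$
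As $n\to\infty$, the arcs $K_0\ni x$ and $K_k\ni x'$ shrink to points. The right side of (2.5) tends to $0$ and the left side tends to $1$, a contradiction. $\square$

## 3. What must a four-coloring look like?

Throughout this section, $A_1,\dots,A_4$ is a measurable coloring of $X$.

### a. Density points

Let $D_i$ be the set of points at which $A_i$ has density one, and put
$$D=D_1\cup D_2\cup D_3\cup D_4,\qquad R=\mathbf R^2\setminus D.$$
These are Borel sets, and $R$ is null by Lebesgue's density theorem. Say that the color $i$ is *present* at $x$ if $A_i$ has positive upper density at $x$. At every point of $R$, at least two colors are present.

**Lemma 4.**

(i) *If the color $i$ is present at $x$, then $x+S$ does not meet $D_i$. In particular, no two points of $D_i$ are at distance one.*

(ii) *The set $R$ is uncountable.*

*Proof.* (i) For $u\in S$, the sets $A_i$ and $A_i-u$ are disjoint. If $x+u\in D_i$, the second has density one at $x$, so the first has density zero there.

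(ii) Let $A$ be a color class of positive measure. Its complement contains a translate of $A$, and so also has positive measure. Call an open disc *mixed* if it meets both sets in positive measure.

Given a mixed disc $\Delta$ and a point $z$, join a density point of $A$ to a density point of its complement by a path in $\Delta\setminus\{z\}$. Slide a sufficiently small disc along this path. At some moment $A$ occupies exactly half of it. This new disc is mixed, and its closure lies in $\Delta\setminus\{z\}$.

Given any sequence $z_1,z_2,\dots$, repeat the construction to obtain nested discs with radii tending to zero, the closure of the $n$-th missing $z_n$. At the point common to their closures, both $A$ and its complement have upper density at least $1/8$. This point lies in $R$ and differs from every $z_n$. $\square$

### b. Two nearby circles

A circle is a null set, so a circle centered in $R$ might lie in $R$. We need many circles which do not. Call $x$ *clear* if $x+u\in D$ for almost all $u\in S$. Call it *$\tau$-clear* if this holds for almost all $u\in S\setminus F(\tau)$.

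**Lemma 5.** *There are a point $d$, points $d_n\ne d$ with $d_n\to d$, and a unit vector $\tau$, such that:*

(i) *$(d_n-d)/|d_n-d|\to\tau$;*

(ii) *$d$ and all the $d_n$ are $\tau$-clear;*

(iii) *there are two colors which are present at $d$ and at all the $d_n$.*

*Proof.* We claim that $R$ contains either uncountably many clear points, or, for some $\tau$, uncountably many $\tau$-clear points on a line parallel to $\tau$.

If every point of $R$ is clear, use Lemma 4(ii). Otherwise, there is a point $x$ for which $U=\{u\in S:x+u\in R\}$ has positive length. The Lipschitz map $(u,v)\mapsto x+u+v$ from $S\times S$ to the plane has Jacobian $|\det(T(u),T(v))|$. By the area formula, this Jacobian vanishes almost everywhere on the preimage of the null set $R$. By Fubini's theorem, $x+u$ is $T(u)$-clear for almost all $u\in U$.

If $F(T(u))$ consists of two points for a set of $u\in U$ of positive length, we obtain the first alternative. If not, then almost all $u\in U$ have $T(u)$ parallel to one of the countably many faces which are segments. Some subset of $U$ of positive length then lies in a single face and has $T(u)$ parallel to that face. This gives the second alternative, and proves the claim.

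In either case, one pair of colors is present at uncountably many of the points obtained. An uncountable subset of the plane contains one of its own accumulation points. Take this point as $d$, choose $d_n\to d$ in the set, and pass to a subsequence along which the directions converge. In the second alternative, the limiting direction is parallel to the line. $\square$

### c. Six arcs

Suppose now that $\lambda<1$, and let $\sigma=[a,b]$ be a face, written counterclockwise. We allow $a=b$. Since $\|\rho a-a\|=1>\lambda$, the point $\rho a$ is not in $\sigma$. Let $I_0$ be the open arc from $b$ to $\rho a$, and put
$$I_j=\rho^jI_0,\qquad j\in\mathbf Z/6\mathbf Z.\tag{3.1}$$
These are the six components of $S\setminus\bigcup_j\rho^j\sigma$, and $I_{j+3}=-I_j$.

**Theorem 2.** *Suppose that $\lambda(X)<1$ and that $X$ has a measurable four-coloring. After a translation and a renaming of the colors, there is a face $\sigma$ such that almost every point of $I_0\cup I_2\cup I_4$ lies in $D_3$, and almost every point of $I_1\cup I_3\cup I_5$ lies in $D_4$.*

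*Proof.* Apply Lemma 5. We may assume that $d=0$ and that the two colors in (iii) are $1$ and $2$. Write $F(\tau)=\sigma\cup(-\sigma)$. By Lemma 4(i), for almost all $u\in S\setminus F(\tau)$, the points $u$ and $u+d_n$ lie in $D_3\cup D_4$.

Write $c(x)=i$ when $x\in D_i$. The arcs $I_j$ miss $F(\tau)$, and $\rho$ preserves null sets, so
$$\{c(u),c(\rho u)\}=\{3,4\}\quad\text{for almost all }u\in\bigcup_j I_j.\tag{3.2}$$
It therefore suffices to prove that $c$ is almost everywhere constant on $I_0$.

Let $K\subset I_0$ be a compact arc, and let $I$ be an open arc whose closure lies in the interior of $K$. For large $n$, define maps of $S$ by
$$\alpha_n(v)=\rho\bigl(\rho_-(v+d_n)\bigr),\qquad \beta_n(v)=\rho^{-1}\bigl(\rho_+(v+d_n)\bigr),\qquad g_n=\beta_n\circ\alpha_n^{-1}.\tag{3.3}$$
By Lemma 2, all three converge uniformly to the identity, and $g_n\in\mathcal D(32\pi/\kappa)$. In particular, $\alpha_n^{-1}(I)\subset K$ for large $n$. We check the two remaining hypotheses of Lemma 3.

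First, $g_n$ preserves colors. For $v\in K$ and large $n$, the points $\rho_\pm(v+d_n)$ lie in $I_{\pm1}$. They are at distance one from $v+d_n$, and all the maps involved preserve null sets. So, for almost all $v\in K$, both points have the color in $\{3,4\}$ other than $c(v+d_n)$. By (3.2),
$$c(\alpha_n(v))=c(v+d_n)=c(\beta_n(v))$$
for almost all $v\in K$. Thus $c\circ g_n=c$ almost everywhere on $I$.

Second, $g_n$ has no fixed point in $I$ when $n$ is large. Suppose that $\alpha_n(v)=\beta_n(v)=u$ with $v\in K$. By (3.3), the point $v+d_n$ is at distance one from both $\rho^{-1}u$ and $\rho u$. By (2.1),
$$\rho u-\rho^{-1}u=2\rho u-u=\rho u+\rho^2u.$$
The middle expression has norm at least $1$. The last has norm less than $2$, since otherwise the segment $[\rho u,\rho^2u]$, of length one, would lie in $S$.

By Lemma 1, exactly two points are at distance one from both $\rho^{-1}u$ and $\rho u$. These points are $0$ and $u$. Since $v+d_n\ne0$ for large $n$, we have $d_n=u-v$. That is, $d_n$ is a chord of $S$ with an endpoint in $K$. If this happened for infinitely many $n$, then Lemma 5(i) would make $\tau$ a support direction at a point of $K$. But $K$ misses $F(\tau)$.

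Lemma 3, with $E=S\cap D_3$, now shows that $c$ is almost everywhere constant on $I$. Such arcs $I$ exhaust $I_0$. $\square$

## 4. A triangle with two colors

For a face $\sigma$, with the arcs (3.1), put
$$M(\sigma)=\bigcup_j(I_j-I_j),\qquad\text{where } I_j-I_j=\{u-v:u,v\in I_j\}.$$
A *unit triangle* is a set of three points at mutual distance one.

**Lemma 6.** *Suppose that $\lambda(X)<1$ and that, for every face $\sigma$, the interior of $M(\sigma)$ contains a unit triangle. Then $\chi_m(X)\ge5$.*

*Proof.* Suppose that $X$ has a measurable four-coloring, and apply Theorem 2. For almost all $(u,v)\in I_j\times I_j$, one of the points $u\in I_j$ and $-v\in I_{j+3}$ lies in $D_3$, and the other lies in $D_4$. The point $u-v$ is at distance one from both, so it is not in $D_3\cup D_4$.

The map $(u,v)\mapsto u-v$ is Lipschitz, and carries the exceptional pairs to a null set. Therefore almost every point of $M(\sigma)$ lies in $D_1\cup D_2$. Almost every sufficiently small translate of the given unit triangle then lies in $D_1\cup D_2$. Two of its vertices belong to the same $D_i$, contrary to Lemma 4(i). $\square$

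**Example 2.** In the Euclidean plane, $\rho$ is the rotation through $\pi/3$, and each $I_j$ is a sixth of the circle. The set $I_j-I_j$ contains the vectors of length less than one parallel to the chord joining the ends of $I_j$. Three such vectors, of length $1/\sqrt3$ and at mutual angles $2\pi/3$, form a unit triangle. This recovers Falconer's theorem.

The triangle in Example 2 has a counterpart in every strictly convex plane.

**Lemma 7.** *If $X$ is strictly convex, then for every $a\in S$ the set $M(\{a\})$ contains a unit triangle whose vertices $z$ satisfy $0<\|z\|<1$.*

*Proof.* Let $v_j=\rho^ja$. The arc $I_j$ runs from $v_j$ to $v_{j+1}$, and $v_{j+1}-v_j=v_{j+2}$. Move the line through $v_j$ and $v_{j+1}$ away from the origin, keeping it parallel to itself. By strict convexity, the length of the chord which it cuts from $B$ goes continuously from $1$ to $0$. Hence
$$tv_{j+2}\in I_j-I_j\qquad(0<t<1).\tag{4.1}$$

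For $-1\le t\le1$, let $\phi_j(t)$ be the largest $s$ for which $tv_j-sv_{j+2}\in B$. Use $(t,s)$ as coordinates. By (2.1), the six points $v_i$ are
$$(1,0),\ (1,-1);\qquad(0,1),\ (0,-1);\qquad(-1,1),\ (-1,0).$$
A line meets $S$ in at most two points, so $\phi_j(-1)=\phi_j(0)=1$ and $\phi_j(1)=0$. The function $\phi_j$ is continuous and strictly concave. Its restriction to $[0,1]$ is therefore a decreasing homeomorphism of $[0,1]$, and
$$\|tv_j-\phi_j(t)v_{j+2}\|=1.\tag{4.2}$$

The map $\phi_4\circ\phi_2\circ\phi_0$ exchanges $0$ and $1$, so it has a fixed point $t_0\in(0,1)$. Put $t_2=\phi_0(t_0)$ and $t_4=\phi_2(t_2)$. These also lie in $(0,1)$. By (4.2), the points $t_0v_0$, $t_2v_2$, $t_4v_4$ form a unit triangle, and by (4.1) they lie in $M(\{a\})$. $\square$

*Proof of Theorem 1.* Suppose that $X$ is strictly convex, that $X_k\to X$, and that $\chi_m(X_k)\le4$ for all $k$. We allow $X_k=X$. A subscript or superscript $k$ will refer to the plane $X_k$.

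We have $\lambda(X_k)\to0$, since otherwise segments in the circles $S_k$ would accumulate on a segment in $S$. By Lemma 6, for each large $k$ there is a face $\sigma_k=[a_k,b_k]$ such that the interior of $M_k(\sigma_k)$ contains no unit triangle of $X_k$.

Pass to a subsequence along which $a_k$ and $b_k$ converge to a point $a\in S$. By Lemma 1, both $\rho_k^ja_k$ and $\rho_k^jb_k$ converge to $\rho^ja$. The arc $I_j^k$ is the part of $S_k$ in the open cone spanned by $\rho_k^jb_k$ and $\rho_k^{j+1}a_k$. Consequently,
$$u_k\in S_k,\quad u_k\to u\in I_j\quad\Longrightarrow\quad u_k\in I_j^k\ \text{ for large }k.\tag{4.3}$$

Let $z_1,z_2,z_3$ be the unit triangle of Lemma 7. It has the form $z_1,\ z_1+u,\ z_1+\rho_\pm(u)$ with $u\in S$. Replacing $u$ by $u/\|u\|_k$, and $\rho_\pm$ by the corresponding map $\rho_{k,\pm}$, we obtain unit triangles $z_1^k,z_2^k,z_3^k$ of $X_k$ with $z_i^k\to z_i$.

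Fix $i$. Since $z_i\in M(\{a\})$ and $0<\|z_i\|<1$, there are an index $j$ and a sign for which $\rho_\pm(z_i)$ and $\rho_\pm(z_i)-z_i$ both lie in $I_j$. For large $k$ we have $\lambda(X_k)<\|z_i^k\|_k<2$. Lemma 1 and (4.3) then give
$$\rho_{k,\pm}(w)\in I_j^k,\qquad \rho_{k,\pm}(w)-w\in I_j^k\tag{4.4}$$
for $w=z_i^k$.

The arc $I_j^k$ is open in $S_k$ and $\rho_{k,\pm}$ is continuous, so (4.4) holds for all $w$ near $z_i^k$. Thus $z_i^k$ is an interior point of $I_j^k-I_j^k$. For large $k$ this holds for all three vertices, contrary to the choice of $\sigma_k$. $\square$

*Proof of the corollaries.* For Corollary 1, the plane $\ell_p^2$ is strictly convex when $1<p<\infty$. The cases $p=1,\infty$ follow from (1.1) and Chilakamarri's lower bound.

For Corollary 2, every norm is a limit of the strictly convex norms $\|x\|+\delta|x|$ as $\delta\to0^+$. So the interiors of the neighborhoods in Theorem 1 have a dense union. The complement of this union is nowhere dense, and by [1, Theorem 1.4] the norms with $\chi(X)\ne4$ form a meagre set. $\square$

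**Example 3.** Some hypothesis on the faces is necessary. If $B$ is a regular hexagon, then $\chi_m(X)=4$. Here $\lambda=1$, and the six faces which are segments cover $S$, leaving no room for the arcs $I_j$.

## 5. Remarks and open questions

The square and the hexagon are limits of strictly convex discs, so the neighborhoods in Theorem 1 cannot have a uniform size. We have not determined $\chi_m$ for any strictly convex plane. Nor does Theorem 1 cover every plane whose unit circle contains segments. For a given plane with $\lambda<1$, Lemma 6 is a sufficient condition which can be checked face by face. We expect the following.

**Conjecture 1.** *$\chi_m(X)=4$ only if $B$ is a parallelogram or a hexagon.*

By Corollary 2, every four-coloring of a typical normed plane has a nonmeasurable color class. Our proof of Theorem 1 uses no choice beyond dependent choice. Thus, in Solovay's model [12], where every set of reals is measurable, $\chi(X)\ge5$ on an open dense set of norms. With the full axiom of choice, $\chi(X)=4$ outside a meagre set.

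Is $\chi_m(X)\ge6$ for every strictly convex plane? With five colors, the circle about a point where two colors meet has three colors available, and (3.2) is lost.

Finally, Corollary 1 says nothing about $\chi(\ell_p^2)$. These planes form a meagre family, so the theorem of [1] does not decide the matter either. Is there a $p\in(1,\infty)$ for which $\chi(\ell_p^2)=4$?

## References

[1] N. Alon, M. Bucić and L. Sauermann, *Unit and distinct distances in typical norms*, arXiv:2302.09058.

[2] N. Alon, M. Bucić and J. Davies, *Hadwiger–Nelson problem for typical norms*, arXiv:2609.36220.

[3] P. Brass, W. Moser and J. Pach, *Research Problems in Discrete Geometry*, Springer, 2005.

[4] K. B. Chilakamarri, *Unit-distance graphs in Minkowski metric spaces*, Geom. Dedicata 37 (1991), 345–356.

[5] A. D. N. J. de Grey, *The chromatic number of the plane is at least 5*, Geombinatorics 28 (2018), 18–31.

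[6] G. Exoo, D. Fisher and D. Ismailescu, *The chromatic number of the Minkowski plane – the regular polygon case*, preprint, 2021.

[7] K. J. Falconer, *The realization of distances in measurable subsets covering $\mathbf R^n$*, J. Combin. Theory Ser. A 31 (1981), 184–189.

[8] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[9] OpenAI, *The Euclidean plane is not five-colorable*, preprint, 2026 (cited from memory).

[10] M. S. Payne, *Unit distance graphs with ambiguous chromatic number*, Electron. J. Combin. 16 (2009), Note 31.

[11] S. Shelah and A. Soifer, *Axiom of choice and chromatic number of the plane*, J. Combin. Theory Ser. A 103 (2003), 387–391.

[12] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970), 1–56.

[13] D. R. Woodall, *Distances realized by sets covering the plane*, J. Combin. Theory Ser. A 14 (1973), 187–200.
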